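\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bN{\mathbb N}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\id{{\rm I}}
\def\Op{{\rm Op}}
\def\Gh{{\widehat G}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of the semiclassical functional calculus]{A short proof of the semiclassical functional calculus on graded Lie groups and their compact nilmanifolds}
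\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Fischer and Mikkelsen on functions of semiclassical subelliptic operators on graded Lie groups and nilmanifolds. It rests on one integral identity, which bounds operators by their symbols and symbols by their operators. Moreover, we show that the smoothing remainder in their theorem can be taken to be zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Seeley's work on complex powers \cite{See}, it has been known that suitable functions of an elliptic operator are pseudo-differential. The semiclassical statement on $\bR^n$ is due to Helffer and Robert \cite{HR}. Its usual modern proof \cite[Chapter 8]{DS} has two steps. Beals' criterion \cite{Bea} shows that the resolvent is pseudo-differential, and the Helffer--Sj\"ostrand formula \cite{HS} passes from the resolvent to other functions. See also \cite{Bon} for the Weyl--H\"ormander calculus.

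On a graded Lie group $G$, functions of left-invariant Rockland operators were studied by Hulanicki \cite{Hul}. Fischer and Ruzhansky \cite{FR} placed them in a calculus with operator-valued symbols. Variable coefficients were treated by Fischer and Mikkelsen. Their main result \cite[Theorem 6.7]{FM} concerns a non-negative semiclassical operator $T$ of order $m>0$, on $G$ or on a compact nilmanifold $M$, whose principal symbol $\sigma_0$ is non-negative with $\id+\sigma_0$ invertible. For a symbol $\psi$ of order $m'$ on $\bR$, it states that
$$
\psi(T)=\Op^{(\eps)}(s_\psi)+R,
$$
where $s_\psi$ has a semiclassical expansion of order $mm'$ starting with $\psi(\sigma_0)$, and $R$ is semiclassically smoothing. Related arguments for Rockland symbols on filtered manifolds appear in \cite[Section 5.4]{FFF}. Without a symbolic calculus, Sobolev bounds for functions of abstract elliptic operators are proved in \cite{HMN}, and spectral asymptotics on graded groups in \cite{LMSZ}.

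The purpose of this paper is to give a simpler proof of \cite[Theorem 6.7]{FM}, for every $m'\in\bR$ and on both $G$ and $M$. Our Theorem \ref{thm_main} is slightly stronger: we obtain $R=0$, and we need only symmetry in place of non-negativity.

\subsection*{Novelty and method}
The proof in \cite{FM} builds on the calculus and the kernel estimates of \cite[Chapter 5]{FR}. It establishes a semiclassical composition theorem, and then a functional calculus for $\sigma_0$ through the Cotlar--Stein lemma. It continues with a Borel summation of a parametrix, a second Cotlar--Stein argument and an analysis of the remainder. On $M$, it also uses a characterisation of smoothing operators. A criterion of Beals type is mentioned there as likely, but is not pursued.

We attach to a symbol $a$ a family of operators $\Op_{x,h}(a)$, $h\in[0,1]$. For $h=0$, these are the convolution operators with frozen coefficients whose norms define the symbol classes. For $h=\eps$, they are unitarily equivalent to the semiclassical quantization of $a$. The new ingredient is the identity \eqref{eq_key}, which expresses the family at any value of $h$ through the family at any other value. Read in one direction it gives Sobolev boundedness, and read in the other it gives a Beals criterion.

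Composition and inversion then follow from the Leibniz rule, and the semiclassical expansion of a product is Taylor's formula in $h$. The operator $T$ and the symbol $\sigma_0$ are the cases $h=\eps$ and $h=0$ of the same argument. Since we work with the exact resolvent, there is no asymptotic summation of symbols and no remainder, and the result descends to $M$ by periodisation. Apart from standard functional analysis, we quote only the Plancherel theorem, the basic properties of Sobolev spaces on $G$, and the Helffer--Sj\"ostrand formula. The properties of the pseudo-differential calculus that we need are all proved here.

Several ideas are borrowed. The overall plan is the Euclidean one recalled above, and the recursion \eqref{eq_rec} is the classical one, also used in \cite{FM}. On $\bR^n$, Proposition \ref{prop_key} corresponds to the Calder\'on--Vaillancourt theorem \cite{CV} together with its converse \cite{Bea,Cor}; for a two-sided result in a different calculus, on flat coadjoint orbits, see \cite{BBP}. Localising and applying a Sobolev inequality in the frozen variable is a known route to $L^2$-boundedness, see \cite[Sections 5.4 and 5.7]{FR}. The operators $\Op_{x,h}(a)$ are those suggested by the tangent groupoid \cite{vEY}. Leibniz rules are used in \cite{Moh} to obtain a functional calculus for Schwartz functions on Connes' tangent groupoid.

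\subsection*{Organisation of the paper}
Section \ref{sec_prel} fixes the notation. Section \ref{sec_calc} contains the key identity and derives the calculus from it. The main result is stated and proved in Section \ref{sec_FC}.

\section{Preliminaries on graded Lie groups and nilmanifolds}
\label{sec_prel}

In this section, we collect the definitions and prove one localisation estimate.

\subsection{Graded Lie groups}
Let $G$ be a graded Lie group, with an adapted basis $X_1,\ldots,X_n$ of left-invariant vector fields of weights $\upsilon_1,\ldots,\upsilon_n\in\bN$. We identify $G$ with $\bR^n$ through exponential coordinates. The identity is then $0$, we have $y^{-1}=-y$, and the Lebesgue measure is bi-invariant. The dilations $h\cdot y=(h^{\upsilon_j}y_j)_j$, $h\geq0$, are group morphisms. We set
$$
Q=\sum_j\upsilon_j,\qquad [\alpha]=\sum_j\upsilon_j\alpha_j,\qquad L_gf(y)=f(gy),\qquad \check f(y)=f(y^{-1}).
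$$
Degrees are weighted, so $y^\alpha$ and $X^\alpha=X_1^{\alpha_1}\cdots X_n^{\alpha_n}$ have degree $[\alpha]$. Any product of the $X_j$ is a linear combination of the $X^\alpha$ of the same degree.

For $F\in C^\infty(G)$, the chain rule gives
\begin{equation}
\label{eq_chain}
\begin{split}
X_{j,x}\,F(x(h\cdot z)^{-1})&=\sum_k r_{jk}(h\cdot z)\,(X_kF)(x(h\cdot z)^{-1}),\\
\partial_h\,F(x(h\cdot z)^{-1})&=\sum_k h^{\upsilon_k-1}e_k(z)\,(X_kF)(x(h\cdot z)^{-1}).
\end{split}
\end{equation}
Here the $r_{jk}$ and $e_k$ are real polynomials, defined by ${\rm Ad}(z)X_j=\sum_kr_{jk}(z)X_k$ and by writing the generator of the dilations as $\sum_k\check e_kX_k$. In particular, $e_k$ is homogeneous of degree $\upsilon_k$.

\subsection{Sobolev spaces}
We fix a positive Rockland operator $\cR$ of degree $\nu$ and set $\Lambda=(\id+\cR)^{1/\nu}$. The Sobolev space $L^2_s$ has norm $\|f\|_s=\|\Lambda^sf\|_{L^2(G)}$. We write $\|A\|_{s\to t}$ for the norm of $A:L^2_s\to L^2_t$, and $(f,v)=\int_Gf\bar v$. We use the following facts from \cite[Section 4.4]{FR}.
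\begin{itemize}
\item The inclusions $\cS(G)\subset L^2_s\subset\cS'(G)$ are continuous and $C_c^\infty(G)$ is dense in $L^2_s$. The dual of $L^2_s$ is $L^2_{-s}$, and these spaces form a complex interpolation scale.
\item The operator $X^\alpha$ is bounded $L^2_s\to L^2_{s-[\alpha]}$. Hence $\|f\|_K\asymp\sum_{[\alpha]\leq K}\|X^\alpha f\|_0$ for $K\in\nu\bN$.
\item For $s>Q/2$, the space $L^2_s$ embeds in the bounded continuous functions.
\end{itemize}

By a \emph{weight} of degree $N$, where $N\in2\upsilon_1\cdots\upsilon_n\bN$, we mean the polynomial $w(y)=1+\sum_jy_j^{N/\upsilon_j}$. Any polynomial $p$ of degree at most $N$ is $O(w)$, and the $X_j$ lower degrees. Therefore all the $X^\alpha(p/w)$ are bounded and $X^\alpha(1/w)=O(1/w)$. It follows that $1/w\in\cap_sL^2_s$ when $N>Q$, and that the norms $\|wf\|_s$, for all $w$ and $s$, define the topology of $\cS(G)$.

\begin{lemma}
\label{lem_loc}
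Let $K\in\nu\bN$ and $|s|\leq K$. For $\chi\in L^2_K$ and $f\in\cS(G)$, we have
$$
\int_G\|\chi\,L_gf\|_s^2\,dg\lesssim\|\chi\|_K^2\,\|f\|_s^2 .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_G\|\phi\,L_gu\|_0^2\,dg=\|\phi\|_0^2\|u\|_0^2$. With the Leibniz rule, this gives the case $s=K$. For $s=-K$, write $f=(\id+\cR)^{K/\nu}u$ with $\|u\|_0=\|f\|_{-K}$. Then $\chi L_gf$ is a linear combination of the terms $X^\alpha((X^\beta\chi)L_gu)$ with $[\alpha],[\beta]\leq K$, and the same equality applies. We conclude by interpolating the linear map $f\mapsto(\chi L_gf)_{g\in G}$.
\end{proof}

\subsection{Symbols and quantization on $G$ and $M$}
We identify symbols with their convolution kernels. Let $\cK$ be the space of smooth maps $a:G\to\cS'(G)$. We write $a(x;z)$ to display the variable $z$ of the distribution $a(x)$, and we set
$$
D^{\alpha,\beta}a(x;z)=z^\alpha X_x^\beta a(x;z).
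$$
For $a\in\cK$, $x\in G$ and $h\in[0,1]$, we define $\Op_{x,h}(a):\cS(G)\to C^\infty(G)$ by
\begin{equation}
\label{eq_Op}
\Op_{x,h}(a)f(y)=\big(f*a(x(h\cdot y))\big)(y)=\big\langle a(x(h\cdot y);z),f(yz^{-1})\big\rangle .
\end{equation}
We also set
$$
\|a\|_{h;s,t}=\sup\big\{\|\Op_{x,h}(a)f\|_t\ :\ x\in G,\ f\in\cS(G),\ \|f\|_s\leq1\big\}\in[0,\infty].
$$
The operators $A_x=\Op_{x,h}(a)$ satisfy
\begin{equation}
\label{eq_cov}
L_gA_x=A_{x(h\cdot g)}L_g
\qquad\mbox{and}\qquad
\langle a(x),\check f\rangle=A_xf(0).
\end{equation}
Conversely, suppose that a family of continuous operators $A_x:\cS(G)\to C^\infty(G)$ satisfies the first relation. Then the second one defines distributions $a(x)$, and $A_x$ is given by \eqref{eq_Op}.

For $\mu\in\bR$, the Fr\'echet space $S^\mu$ consists of the $a\in\cK$ for which all the seminorms
\begin{equation}
\label{eq_Smu}
\|D^{\alpha,\beta}a\|_{0;\,s,\,s-\mu+[\alpha]},\qquad\alpha,\beta\in\bN_0^n,\ s\in\bR,
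\end{equation}
are finite. The operator $\Op_{x,0}(a)$ is the convolution with $a(x)$. By the Plancherel theorem, it corresponds to left multiplication by the group Fourier transform $a(x,\pi)$ of $a(x)$, which acts on the smooth vectors $\cH_\pi^\infty$ of $\pi\in\Gh$. Thus $S^\mu$ is the class $S^\mu(G\times\Gh)$ of \cite{FR,FM}, with the same topology. Clearly, $D^{\alpha,\beta}$ maps $S^\mu$ continuously to $S^{\mu-[\alpha]}$. The symbol $\id\in S^0$ has kernel $\delta_0$, so $D^{\alpha,\beta}\id=0$ for $(\alpha,\beta)\neq(0,0)$.

For $\eps\in(0,1]$, the semiclassical quantization is $\Op^{(\eps)}_G(a)f(x)=\langle a(x;z),f(x(\eps\cdot z)^{-1})\rangle$. With the unitary operator $U_\eps f(y)=\eps^{Q/2}f(\eps\cdot y)$, we have
\begin{equation}
\label{eq_U}
\Op_G^{(\eps)}(a)=U_\eps^{-1}\,\Op_{0,\eps}(a)\,U_\eps .
\end{equation}
Symbols may depend on $\eps$. We write $a\sim_\eps\sum_j\eps^ja_j$ \emph{uniformly in} $S^\mu$ when, for every $N\in\bN_0$, both $a_N$ and $\eps^{-N}(a-\sum_{j<N}\eps^ja_j)$ are bounded in $S^{\mu-N}$ for $\eps\in(0,1]$.

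Let $M=\Gamma\backslash G$, where $\Gamma$ is a discrete co-compact subgroup. The symbols on $M$ are the \emph{periodic} symbols on $G$, meaning that $a(\gamma x)=a(x)$ for $\gamma\in\Gamma$. For these, $\Op_G^{(\eps)}(a)$ commutes with the $L_\gamma$, and $\Op^{(\eps)}_M(a)$ is its action on periodic distributions. The periodisation $\phi\mapsto\phi^\Gamma=\sum_\gamma L_\gamma\phi$ is continuous $\cS(G)\to C^\infty(M)$, and it is onto by a partition of unity. So $\Op^{(\eps)}_M(a)$ is determined by
\begin{equation}
\label{eq_OpM}
\Op_M^{(\eps)}(a)\,\phi^\Gamma=\big(\Op_G^{(\eps)}(a)\phi\big)^\Gamma,\qquad\phi\in\cS(G).
\end{equation}

\section{The semiclassical pseudo-differential calculus}
\label{sec_calc}

In this section, we compare the quantities $\|a\|_{h;s,t}$ for different values of $h$, and we deduce the properties of products, inverses and adjoints.

\subsection{The key estimate}

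\begin{proposition}
\label{prop_key}
For any $s,t\in\bR$, there exist $C>0$ and $N\in\bN$ such that
$$
\forall a\in\cK,\quad\forall h,h'\in[0,1]\qquad
\|a\|_{h';s,t}\leq C\max_{|\alpha|,|\beta|\leq N}\|D^{\alpha,\beta}a\|_{h;s,t}.
$$
\end{proposition}

\begin{proof}
Fix $K\in\nu\bN$ with $K\geq|s|,|t|$, and a real function $\rho\in C_c^\infty(\bR^n)$ with $\rho(0)=1$. For any smooth $F$, integration by parts gives
$$
F(0)=\int_{[0,\infty)^n}\Big(\prod_j\frac{u_j^{K+1}}{(K+1)!}\Big)\Big(\prod_j(-\partial_j)^{K+2}\Big)(\rho F)(u)\,du .
$$
We apply this to $F(u)=H(x'\theta(u))$, where $H\in C^\infty(G)$ and $\theta(u)=(h'\cdot u)^{-1}(h\cdot u)$. The derivatives of $F$ are combinations of the $(X^\beta H)(x'\theta(u))$, with coefficients polynomial in $(u,h,h')$ and independent of $x'$. Hence
$$
H(x')=\sum_{|\beta|\leq n(K+2)}\int_G\chi_\beta(u)\,(X^\beta H)(x'\theta(u))\,du ,
$$
where the real functions $\chi_\beta$ are supported in ${\rm supp}\,\rho$ and bounded in $C^K$ uniformly in $h,h'$.

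Let $f\in\cS(G)$ and $v\in C_c^\infty(G)$. We use this formula for $H=(f*a(\cdot))(y)$ at $x'=x(h'\cdot y)$, and we integrate against $\bar v(y)\,dy$. The integrand is continuous and compactly supported in $(y,u)$. The change of variable $y=gu$ turns $x'\theta(u)$ into $x(h'\cdot g)(h\cdot u)$, so
$$
(\Op_{x,h'}(a)f,v)=\sum_\beta\int_G\big(\Op_{x(h'\cdot g),h}(X^\beta a)L_gf,\ \chi_\beta L_gv\big)\,dg .
$$
Now fix a weight $w$ of degree greater than $Q$, and expand $w(uz^{-1})=\sum_\alpha p_\alpha(u)z^\alpha$. Writing $L_gf=w\,(w^{-1}L_gf)$ in \eqref{eq_Op}, we obtain
\begin{equation}
\label{eq_key}
(\Op_{x,h'}(a)f,v)=\sum_{\alpha,\beta}\int_G\big(\Op_{x(h'\cdot g),h}(D^{\alpha,\beta}a)(w^{-1}L_gf),\ p_\alpha\chi_\beta L_gv\big)\,dg .
\end{equation}
The sum is finite. Each term is at most
$$
\|D^{\alpha,\beta}a\|_{h;s,t}\int_G\|w^{-1}L_gf\|_s\,\|p_\alpha\chi_\beta L_gv\|_{-t}\,dg
\ \lesssim\ \|D^{\alpha,\beta}a\|_{h;s,t}\,\|f\|_s\,\|v\|_{-t}
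$$
in modulus, by the Cauchy--Schwarz inequality and Lemma \ref{lem_loc}. The statement follows by duality.
\end{proof}

We apply this to each $D^{\alpha,\beta}a$, once with $h=0$ and once with $h'=0$.

\begin{corollary}
\label{cor_key}
For each $h\in[0,1]$, replacing $\|\cdot\|_{0;s,t}$ by $\|\cdot\|_{h;s,t}$ in \eqref{eq_Smu} defines the same space $S^\mu$. Each seminorm of either family is bounded by finitely many of the other, with constants independent of $h$.
\end{corollary}

In particular, for $a\in S^\mu$, the operator $\Op_{x,h}(a)$ extends boundedly $L^2_{s+\mu}\to L^2_s$ for every $s$.

\begin{lemma}
\label{lem_S}
Let $a\in S^\mu$ and $A=\Op_{x,h}(a)$.
\begin{enumerate}
\item The map $(a,f)\mapsto Af$ is continuous $S^\mu\times\cS(G)\to\cS(G)$, uniformly in $x$ and $h$.
\item If $A:L^2_{s+\mu}\to L^2_s$ is bijective for every $s$, then $A^{-1}$ preserves $\cS(G)$.
\end{enumerate}
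\end{lemma}

\begin{proof}
Let $w$ be a weight, and set $w_t(y)=w(t\cdot y)$ for $t\in(0,1]$. We expand $w(yz)=w(y)+\sum_{\alpha\neq0}q_\alpha(y)z^\alpha$, with $\deg q_\alpha\leq\deg w$. Writing $y=(yz^{-1})z$ in \eqref{eq_Op}, we obtain for $v\in\cS(G)$
\begin{equation}
\label{eq_conj}
A(v/w_t)=(A^tv)/w_t,\qquad\mbox{where}\quad
A^t=A+\sum_{\alpha\neq0}t^{[\alpha]}\,\Op_{x,h}(z^\alpha a)\,\Op_{0,t}\Big(\frac{q_\alpha}{w}\,\id\Big).
\end{equation}
The last factor is the multiplication by $(q_\alpha/w)(t\cdot y)$, and its symbol is in $S^0$. By Corollary \ref{cor_key}, $\|A^t-A\|_{s+\mu\to s}$ is at most $t$ times a continuous seminorm of $a$. Taking $t=1$ and $v=wf$ proves Part (1).

For Part (2), fix $s$ and $w$, and choose $t$ so small that $A^t:L^2_{s+\mu}\to L^2_s$ is invertible. By density, \eqref{eq_conj} holds for all $v\in L^2_{s+\mu}$. Given $f\in\cS(G)$, we take $v=(A^t)^{-1}(w_tf)$ and find $A^{-1}f=v/w_t$. Thus $X^\alpha A^{-1}f=O(1/w)$ for $[\alpha]<s+\mu-Q/2$. As $s$ and $w$ are arbitrary, $A^{-1}f\in\cS(G)$.
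\end{proof}

\subsection{Composition}
For $a\in\cK$ and $b\in S^{\mu'}$, we define $a\diamond_hb$ by
\begin{equation}
\label{eq_diamond}
\langle(a\diamond_hb)(x),\phi\rangle=\Big\langle a(x;z),\big\langle b(x(h\cdot z)^{-1};z'),\phi(z'z)\big\rangle\Big\rangle,\qquad\phi\in\cS(G).
\end{equation}
We stress that no estimate is required of $a$. The inner bracket equals $\Op_{x,h}(b)\check\phi(z^{-1})$. By Lemma \ref{lem_S} (1) and \eqref{eq_chain}, this function of $z$ and all its derivatives $X_x^\beta\partial_h^k$ are bounded in $\cS(G)$. Hence $(a\diamond_hb)(x)\in\cS'(G)$ is well defined and smooth in $(x,h)$. By \eqref{eq_Op},
$$
\Op_{x,h}(a\diamond_hb)=\Op_{x,h}(a)\,\Op_{x,h}(b).
$$
In particular, for two symbols, $a\diamond_0b$ is the pointwise product $a(x,\pi)b(x,\pi)$, which we denote by $ab$.

Differentiating \eqref{eq_diamond} with \eqref{eq_chain}, and expanding the polynomial $(z'z)^\alpha$, we obtain three Leibniz rules:
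\begin{align}
\partial_h(a\diamond_hb)&=\sum_kh^{\upsilon_k-1}\,(e_k(z)a)\diamond_hX_kb,\label{eq_Lh}\\
X_j(a\diamond_hb)&=(X_ja)\diamond_hb+\sum_k(r_{jk}(h\cdot z)a)\diamond_hX_kb,\notag\\
z^\alpha(a\diamond_hb)&=(z^\alpha a)\diamond_hb+\sum_{[\alpha']+[\alpha'']=[\alpha],\ \alpha''\neq0}c^\alpha_{\alpha',\alpha''}\,(z^{\alpha'}a)\diamond_h(z^{\alpha''}b).\notag
\end{align}
Applying the second rule $|\beta|$ times and then the third gives
\begin{equation}
\label{eq_Leib}
D^{\alpha,\beta}(a\diamond_hb)=(D^{\alpha,\beta}a)\diamond_hb+\sum c(h)\,(D^{\alpha',\beta'}a)\diamond_h(D^{\alpha'',\beta''}b).
\end{equation}
The sum is finite, its coefficients $c(h)$ are polynomials in $h$, and its indices satisfy
\begin{equation}
\label{eq_ind}
[\alpha']+[\alpha'']\geq[\alpha],\qquad(\alpha'',\beta'')\neq(0,0),\qquad(|\beta'|,[\alpha'])<(|\beta|,[\alpha]),
\end{equation}
the last inequality being in the lexicographic order.

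\begin{proposition}
\label{prop_comp}
For $k\in\bN_0$, set $C_k(a,b)=\frac1{k!}\partial_h^k(a\diamond_hb)|_{h=0}$. For every $N\in\bN_0$, the bilinear maps
$$
C_N\qquad\mbox{and}\qquad(a,b)\longmapsto h^{-N}\Big(a\diamond_hb-\sum_{k<N}h^kC_k(a,b)\Big)
$$
are continuous $S^\mu\times S^{\mu'}\to S^{\mu+\mu'-N}$, uniformly in $h\in(0,1]$.
\end{proposition}

\begin{proof}
Operator norms are submultiplicative, so $\|a\diamond_hb\|_{h;s,t}\leq\|a\|_{h;r,t}\|b\|_{h;s,r}$. By \eqref{eq_Leib} and Corollary \ref{cor_key}, the product $\diamond_h$ is therefore continuous $S^\mu\times S^{\mu'}\to S^{\mu+\mu'}$, uniformly in $h\in[0,1]$.

By \eqref{eq_Lh} and induction, $\partial_h^N(a\diamond_hb)$ is a linear combination of terms $h^{[\alpha]-N}(z^\alpha a)\diamond_hX^\beta b$ with $[\alpha]\geq N$. It is thus uniformly continuous as a bilinear map into $S^{\mu+\mu'-N}$. The seminorms \eqref{eq_Smu} of a symbol $c$ are suprema of the moduli of scalars $(\Op_{x,0}(D^{\alpha,\beta}c)f,v)$ with $f,v\in\cS(G)$. We conclude by applying Taylor's formula in $h$ to these scalars for $c=a\diamond_hb$.
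\end{proof}

\subsection{Inverses}

\begin{proposition}
\label{prop_inv}
Let $a\in S^m$ with $m>0$, and let $h\in[0,1]$, $\zeta\in\bC$ and $\omega\geq1$. Assume that, for all $x$ and $s$, the operator $\Op_{x,h}(a)-\zeta:L^2_{s+m}\to L^2_s$ has an inverse $B_x$, with $\|B_x\|_{s\to s+m}\leq M_s\,\omega$.

Then $B_x=\Op_{x,h}(b)$ for some $b\in S^{-m}$, and each seminorm of $b$ is at most $C\omega^p$. Here $C$ and $p$ depend only on the seminorm, on the constants $M_s$ and on bounds for the seminorms of $a$.
\end{proposition}

\begin{proof}
The operators $B_x$ inherit the first relation in \eqref{eq_cov}, so we set $\langle b(x),\check f\rangle=B_xf(0)$. Let us check that this is smooth in $x$. If $h>0$, its value at $x=h\cdot g$ is $(B_0L_g^{-1}f)(g)$, which is smooth in $g$. If $h=0$, the map $x\mapsto\Op_{x,0}(a)$ is smooth for each norm $\|\cdot\|_{s+m\to s}$ by \eqref{eq_Smu}, so $x\mapsto B_x$ is also smooth in norm. Hence $b\in\cK$, $B_x=\Op_{x,h}(b)$ and $b\diamond_h(a-\zeta)=\id$.

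We apply \eqref{eq_Leib} to this identity with $(\alpha,\beta)\neq(0,0)$. Given $f\in\cS(G)$, we evaluate the resulting operators on $B_xf$, which is in $\cS(G)$ by Lemma \ref{lem_S} (2). Since $D^{\alpha'',\beta''}(a-\zeta)=D^{\alpha'',\beta''}a$, this yields
$$
\Op_{x,h}(D^{\alpha,\beta}b)f=-\sum c(h)\,\Op_{x,h}(D^{\alpha',\beta'}b)\,\Op_{x,h}(D^{\alpha'',\beta''}a)\,B_xf .
$$
The last two factors together map $L^2_s$ to $L^2_{s+[\alpha'']}$ with norm $O(\omega)$. By \eqref{eq_ind} and induction on $(|\beta|,[\alpha])$, we obtain $\|D^{\alpha,\beta}b\|_{h;s,s+m+[\alpha]}\leq C\omega^p$ for every $s$. Corollary \ref{cor_key} concludes the proof.
\end{proof}

\subsection{Adjoints}
The next statement is needed only for nilmanifolds.

\begin{lemma}
\label{lem_adj}
For $a\in S^\mu$, we have $\Op_{x,h}(a)^*=\Op_{x,h}(a^{(h,*)})$, where $a^{(h,*)}(x)$ is smooth in $(x,h)$. For every $N\in\bN_0$, the map $a\mapsto\partial_h^Na^{(h,*)}$ is continuous $S^\mu\to S^{\mu-N}$, uniformly in $h\in[0,1]$.
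\end{lemma}

\begin{proof}
The adjoints satisfy the first relation in \eqref{eq_cov}. They are therefore given by \eqref{eq_Op} with the kernel
$$
a^{(h,*)}(x;z)=\overline{(\Op_{x,h}(a)\delta_0)(z^{-1})}.
$$
We approximate $\delta_0$ in $L^2_{-Q}$ by test functions and apply \eqref{eq_chain}. By Corollary \ref{cor_key}, all the derivatives $X_x^\beta\partial_h^k$ converge in $\cS'(G)$, uniformly in $(x,h)$. Hence the kernel is smooth in $(x,h)$, and
$$
X_ja^{(h,*)}=\sum_kr_{jk}(h\cdot z)(X_ka)^{(h,*)},\qquad
\partial_ha^{(h,*)}=\sum_kh^{\upsilon_k-1}e_k(z)(X_ka)^{(h,*)}.
$$
Multiplying $a$ by $z^\alpha$ multiplies the integral kernel of $\Op_{x,h}(a)$ at $(y,y')$ by $(y'^{-1}y)^\alpha$. So $z^\alpha a^{(h,*)}=(-1)^{|\alpha|}(z^\alpha a)^{(h,*)}$. Consequently, $D^{\alpha,\beta}\partial_h^Na^{(h,*)}$ is a combination of terms $(D^{\alpha',\beta'}a)^{(h,*)}$ with $[\alpha']\geq[\alpha]+N$, the coefficients being polynomials in $h$. As $\|c^{(h,*)}\|_{h;s,t}=\|c\|_{h;-t,-s}$, we conclude with Corollary \ref{cor_key}.
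\end{proof}

\section{Semiclassical functional calculus on $G$ and $M$}
\label{sec_FC}

In this section, we state the main result, study the resolvent, and integrate it.

\subsection{The main result}

\begin{setting}
\label{set_FC}
Let $m>0$ and $T=\Op_G^{(\eps)}(\sigma)$, where $\sigma\sim_\eps\sum_j\eps^j\sigma_j$ uniformly in $S^m$. For each $\eps\in(0,1]$, we assume that $T$ is symmetric on test functions, and that $\sigma_0(x,\pi)$ is symmetric on $\cH_\pi^\infty$ for almost all $(x,\pi)$. On $M$, the symbols are periodic and $T=\Op_M^{(\eps)}(\sigma)$.
\end{setting}

\begin{hypothesis}
\label{hyp_FC}
For every $s\in\bR$, there is a constant $c_s>0$ independent of $\eps$ such that
$$
\|\pi(\id+\cR)^{\frac s\nu}(\id+\sigma_0(x,\pi))v\|_{\cH_\pi}\geq c_s\,\|\pi(\id+\cR)^{\frac{s+m}\nu}v\|_{\cH_\pi}
$$
for almost all $(x,\pi)$ and all $v\in\cH_\pi^\infty$.
\end{hypothesis}

We write $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. The class $\cG^{m'}(\bR)$ consists of the smooth functions $\psi:\bR\to\bC$ with $\psi^{(k)}(\lambda)=O(\langle\lambda\rangle^{m'-k})$ for every $k\in\bN_0$.

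\begin{theorem}
\label{thm_main}
In Setting \ref{set_FC} and under Hypothesis \ref{hyp_FC} on $G$, the operator $T$ is essentially self-adjoint on $\cS(G)$. For any $m'\in\bR$ and $\psi\in\cG^{m'}(\bR)$, we have on $\cS(G)$
$$
\psi(T)=\Op_G^{(\eps)}(s_\psi),\qquad\mbox{where}\quad s_\psi\sim_\eps\sum_{k=0}^\infty\eps^k\tau_k\quad\mbox{uniformly in }S^{mm'}.
$$
Moreover, $\tau_0=\psi(\sigma_0)$, and $\tau_k$ depends on $\eps$ only through $\sigma_0,\ldots,\sigma_k$.

The same holds on $M$, with periodic symbols, and with $\Op_M^{(\eps)}$ and $C^\infty(M)$ in place of $\Op^{(\eps)}_G$ and $\cS(G)$.
\end{theorem}

\begin{remark}
In \cite{FM}, $T$ and $\sigma_0$ are non-negative, hence symmetric by polarisation. So Theorem \ref{thm_main} contains \cite[Theorem 6.7]{FM}, with $R=0$. The proof also shows that $T+i$ is a bijection of $\cS(G)$, respectively of $C^\infty(M)$. This space is therefore a core for all the powers of $T$, and so for $\psi(T)$.
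\end{remark}

\subsection{The resolvent}
We work on $G$ under the assumptions of Theorem \ref{thm_main}. All the bounds below are uniform in $\eps$ and $x$.

For $\zeta\in\bC\setminus\bR$, let $\omega(\zeta)=\langle\zeta\rangle/|{\rm Im}\,\zeta|$. We denote by $\cT^\mu$ the space of families $c_\zeta\in S^\mu$, continuous in $\zeta$, for which each seminorm is $O(\omega(\zeta)^p)$ for some $p$. We set
$$
\cT^\mu_*=\{c_\zeta\in\cT^{\mu-m}\ :\ \zeta c_\zeta\in\cT^\mu\}.
$$
By Proposition \ref{prop_comp}, the products $\diamond_0$ and $\diamond_\eps$ map $\cT^0_*\times\cT^\mu$ to $\cT_*^\mu$.

\begin{lemma}
\label{lem_res}
Let $(a,h)$ be either $(\sigma,\eps)$ or $(\sigma_0,0)$. Then $A=\Op_{x,h}(a)$ is essentially self-adjoint on $\cS(G)$, and $(A-\zeta)^{-1}=\Op_{x,h}(c_\zeta)$ for some $c_\zeta\in\cT^0_*$.
\end{lemma}

\begin{proof}
By the Plancherel theorem, $\id+\Op_{x,0}(\sigma_0)$ is symmetric, and it is bounded below by $c_s$ as a map $L^2_{s+m}\to L^2_s$. This holds for almost every $x$, hence for every $x$ by continuity. Its adjoint is the same operator $L^2_{-s}\to L^2_{-s-m}$, which is also bounded below. So it is bijective, and Proposition \ref{prop_inv} shows that $q=(\id+\sigma_0)^{-1}$ is bounded in $S^{-m}$.

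In both cases of the statement, $A$ is symmetric; for $h=\eps$ this follows from \eqref{eq_cov} and \eqref{eq_U}. Since $q\sigma_0=\id-q$, Proposition \ref{prop_comp} gives $q\diamond_ha=\id-r$ with $r$ bounded in $S^{-\min(1,m)}$. Thus $u=\Op_{x,h}(q)Au+\Op_{x,h}(r)u$ for $u\in L^2(G)$. Iterating finitely many times, we see that $Au\in L^2_s$ implies $u\in L^2_{s+m}$, with
$$
\|u\|_{s+m}\lesssim\|Au\|_s+\|u\|_0 .
$$
For $s=0$, this shows that the adjoint of $A|_{\cS(G)}$ has domain $L^2_m$, in which $\cS(G)$ is dense. So $A$ is essentially self-adjoint. By induction on $k$, the domain of $A^k$ is $L^2_{km}$, and $\|u\|_{km}\asymp\|\langle A\rangle^ku\|_0$. For $s\in m\bN_0$, the spectral theorem now gives
$$
\|(A-\zeta)^{-1}\|_{s\to s+m}\lesssim\sup_{\lambda\in\bR}\frac{\langle\lambda\rangle}{|\lambda-\zeta|}\leq2\,\omega(\zeta).
$$
This bound extends to $s\in m\bZ$ by duality, and to $s\in\bR$ by interpolation. By density, the extensions invert $A-\zeta:L^2_{s+m}\to L^2_s$.

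Proposition \ref{prop_inv} provides the symbol $c_\zeta$ with its bounds in $S^{-m}$. It is continuous in $\zeta$ because $c_\zeta-c_{\zeta'}=(\zeta-\zeta')\,c_\zeta\diamond_hc_{\zeta'}$. Finally, $\zeta c_\zeta=c_\zeta\diamond_ha-\id\in\cT^0$.
\end{proof}

We denote the symbol $c_\zeta$ by $b_\zeta$ in the case $(\sigma,\eps)$, and by $b_{0,\zeta}$ in the case $(\sigma_0,0)$. For $k\geq1$, we set
\begin{equation}
\label{eq_rec}
b_{k,\zeta}=-b_{0,\zeta}\sum_{i+j+l=k,\ l<k}C_i(\sigma_j,b_{l,\zeta}).
\end{equation}

\begin{lemma}
\label{lem_exp}
For every $N\in\bN_0$, both $b_{N,\zeta}$ and $\eps^{-N}(b_\zeta-\sum_{k<N}\eps^kb_{k,\zeta})$ are in $\cT_*^{-N}$.
\end{lemma}

\begin{proof}
The case $N=0$ is Lemma \ref{lem_res}. By induction, the sum in \eqref{eq_rec} is in $\cT^{-k}$, so $b_{k,\zeta}\in\cT_*^{-k}$. For $N\geq1$, the expansion of $\sigma$ and Proposition \ref{prop_comp} give
$$
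(\sigma-\zeta)\diamond_\eps\sum_{k<N}\eps^kb_{k,\zeta}=\id-\eps^Nr_\zeta,\qquad r_\zeta\in\cT^{-N},
$$
because \eqref{eq_rec} cancels the coefficients of $\eps,\ldots,\eps^{N-1}$. Multiplying on the left by $b_\zeta$, we obtain $b_\zeta-\sum_{k<N}\eps^kb_{k,\zeta}=\eps^N\,b_\zeta\diamond_\eps r_\zeta$, and $b_\zeta\diamond_\eps r_\zeta\in\cT_*^{-N}$.
\end{proof}

\subsection{The Helffer--Sj\"ostrand integral}
Let $\psi\in\cG^{m'}(\bR)$ with $m'<0$. We recall the Helffer--Sj\"ostrand formula in the form given in \cite[Appendix C.2]{DG}. The function $\psi$ has an extension $\tilde\psi\in C^\infty(\bC)$ with
\begin{equation}
\label{eq_aa}
|\bar\partial\tilde\psi(\zeta)|\lesssim_N\langle\zeta\rangle^{m'-1}\omega(\zeta)^{-N}\qquad\mbox{for all }N\in\bN_0,
\end{equation}
such that every self-adjoint operator $A$ satisfies
\begin{equation}
\label{eq_HS}
\psi(A)=J\big((A-\zeta)^{-1}\big),\qquad\mbox{where}\quad J(c_\zeta)=\frac1\pi\int_\bC\bar\partial\tilde\psi(\zeta)\,c_\zeta\,L(d\zeta).
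\end{equation}
Here $L(d\zeta)$ is the Lebesgue measure.

\begin{lemma}
\label{lem_J}
Let $-1<m'<0$ and $c_\zeta\in\cT_*^\mu$. Then $J(c_\zeta)$ converges absolutely in $S^\mu$, and it is bounded in $S^{\mu+mm'}$.
\end{lemma}

\begin{proof}
By \eqref{eq_aa}, each $S^\mu$-seminorm of the integrand is $O(\langle\zeta\rangle^{m'-2})$, which is integrable. Now fix $\alpha,\beta,s$ and set
$$
E_\zeta=\Lambda^{s-\mu+[\alpha]}\,\Op_{x,0}(D^{\alpha,\beta}c_\zeta)\,\Lambda^{-s}.
$$
We have to bound $\Lambda^{-mm'}J(E_\zeta)$ on $L^2(G)$. By assumption,
$$
\|E_\zeta\|_{t\to t+m}+\langle\zeta\rangle\|E_\zeta\|_{t\to t}\lesssim\omega(\zeta)^p,\qquad t=\pm1 .
$$
Consider the orthogonal projections $\Pi_k=1_{[2^k,2^{k+1})}(\Lambda)$, $k\in\bN_0$, whose sum is the identity. Taking $t=1$ if $k\geq l$ and $t=-1$ otherwise, we obtain
$$
\|\Pi_kE_\zeta\Pi_l\|_{0\to0}\lesssim\omega(\zeta)^p\,2^{-|k-l|}\min(2^{-km},\langle\zeta\rangle^{-1}).
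$$
Since $-1<m'<0$, splitting at $\langle\zeta\rangle=2^{km}$ gives
$$
\int_\bC\langle\zeta\rangle^{m'-1}\min(2^{-km},\langle\zeta\rangle^{-1})\,L(d\zeta)\lesssim2^{kmm'}.
$$
Hence $\|\Pi_k\Lambda^{-mm'}J(E_\zeta)\Pi_l\|_{0\to0}\lesssim2^{-|k-l|}$, and Schur's test concludes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm_main} on $G$]
By Lemma \ref{lem_res} and \eqref{eq_U}, $T$ is essentially self-adjoint and $(T-\zeta)^{-1}=\Op_G^{(\eps)}(b_\zeta)$.

Let us first interpret $\psi(\sigma_0)$. For each $x$ and almost every $\pi$, the operators $b_{0,\pm i}(x,\pi)$ invert $\sigma_0(x,\pi)\mp i$ on $\cH_\pi^\infty$. So $\sigma_0(x,\pi)$ is essentially self-adjoint, and the Plancherel theorem decomposes $\Op_{x,0}(\sigma_0)$ as a direct integral of these operators. The functional calculus commutes with direct integrals \cite[Theorem XIII.85]{RS}. The assertion $\tau_0=\psi(\sigma_0)$ therefore means that $\Op_{x,0}(\tau_0)=\psi(\Op_{x,0}(\sigma_0))$ on $\cS(G)$ for every $x$.

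Suppose that $-1<m'<0$. We set
$$
s_\psi=J(b_\zeta)\qquad\mbox{and}\qquad\tau_k=J(b_{k,\zeta}).
$$
Lemmata \ref{lem_exp} and \ref{lem_J} give $s_\psi\sim_\eps\sum_k\eps^k\tau_k$ uniformly in $S^{mm'}$. The integrals defining $s_\psi$ and $\tau_0$ converge in $S^0$, so they commute with quantization by Corollary \ref{cor_key}. Thus \eqref{eq_HS} gives $\Op_G^{(\eps)}(s_\psi)=\psi(T)$ and $\tau_0=\psi(\sigma_0)$.

By Proposition \ref{prop_comp}, if the conclusion holds for $(\psi_1,m_1')$ and $(\psi_2,m_2')$, then it holds for $(\psi_1\psi_2,m_1'+m_2')$, with symbol $s_{\psi_1}\diamond_\eps s_{\psi_2}$. It also holds for $(1+\lambda^2,2)$, with symbol $\id+\sigma\diamond_\eps\sigma$. Given any $m'\in\bR$, we choose $l,k\in\bN$ such that $\theta=(2l-m')/k\in(0,1)$, and we write
$$
\psi(\lambda)=(1+\lambda^2)^l\,\big(\langle\lambda\rangle^{-\theta}\big)^{k-1}\,\big(\langle\lambda\rangle^{-m'-\theta}\psi(\lambda)\big).
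$$
The last $k$ factors are in $\cG^{-\theta}(\bR)$, and $2l-k\theta=m'$. This proves the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} on $M$]
Products, inverses and adjoints preserve periodicity, since their values at $x$ are computed from the operators $\Op_{x,h}$. By \eqref{eq_OpM}, the map $\Op_M^{(\eps)}$ turns $\diamond_\eps$ into composition on $C^\infty(M)$. It also turns $a\mapsto a^{(\eps,*)}$ into the formal adjoint, because $(\phi_1^\Gamma,\phi_2^\Gamma)_{L^2(M)}=\sum_\gamma(L_\gamma\phi_1,\phi_2)$.

The symmetry of $T$ need not imply that of $\Op_G^{(\eps)}(\sigma)$, so we replace $\sigma$ by $\frac12(\sigma+\sigma^{(\eps,*)})$. This does not change $T$. By Lemma \ref{lem_adj} and Taylor's formula in $h$, the new symbol has a uniform expansion in $S^m$ whose $k$-th term is built from $\sigma_0,\ldots,\sigma_k$. Its principal symbol is $\frac12(\sigma_0+\sigma_0^{(0,*)})=\sigma_0$. The assumptions on $G$ now hold, and the symbols $b_\zeta$, $s_\psi$ and $\tau_k$ constructed above are periodic.

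The operator $\Op_M^{(\eps)}(b_\zeta)$ inverts $T-\zeta$ on $C^\infty(M)$. Hence $T$ is essentially self-adjoint, and its resolvent agrees with $\Op_M^{(\eps)}(b_\zeta)$ on $C^\infty(M)$. For $F\in C^\infty(M)$, the map $a\mapsto\Op_M^{(\eps)}(a)F$ is continuous $S^0\to C^\infty(M)$ on periodic symbols, by \eqref{eq_OpM} and Lemma \ref{lem_S} (1). So \eqref{eq_HS} gives $\psi(T)F=\Op_M^{(\eps)}(s_\psi)F$ when $-1<m'<0$. The factorisation of $\psi$ used on $G$ gives the general case.
\end{proof}

\end{document}
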